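\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\pt}{\mathrm{pt}}

\title[Divisibility of Lagrangian fibres]{Divisibility of the fibre class of hyperk\"ahler Lagrangian fibrations}
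\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The general fibre of a Lagrangian fibration on a compact hyperk\"ahler manifold need not be primitive in integral homology, as follows from work of Hellmann and Bai--Fang. We determine its divisibility for all the known deformation types. Let $2n$ be the dimension and $d$ the divisibility of the isotropic class defining the fibration. The answer is $d$ for $K3^{[n]}$ type and $1$ for the two O'Grady types. For generalized Kummer type it is $\gcd(d,4)$ times the largest divisor of $n+1$ whose prime factors all divide $d$.

We also show that the multiplicities of the global nilpotent cone of rank $r$ and coprime degree have greatest common divisor $r$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $\pi:X\to\PP^n$ be a Lagrangian fibration on an irreducible holomorphic symplectic manifold, with general fibre $F$. We call {\it index} of $\pi$ the positive integer
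\[
\ind(\pi):=\gcd\left\{\int_F\alpha \ :\ \alpha\in H^{2n}(X,\ZZ)\right\}.
\]
It is the divisibility of $[F]$ in $H_{2n}(X,\ZZ)$ modulo torsion. It divides the degree of every multisection of $\pi$ and of every deformation of $\pi$. In particular, it obstructs the existence of continuous or meromorphic sections.

Elliptic K3 surfaces have index $1$. In higher dimension, the primitivity of $[F]$ is a hypothesis in the theorem of Bogomolov--Kamenova--Verbitsky \cite{BKV} which produces a degenerate twistor deformation with a meromorphic section. This hypothesis can fail. Hellmann \cite{He} found that the Beauville--Mukai system of rank two and genus two has a fibre whose multiplicities are all even, so its index is even. This consequence is recorded in \cite[Section 1.5]{BKV}, where it is credited to Voisin, Sacc\`a and Abasheva.

The fibre in question lies over a multiple curve. Donagi--Ein--Lazarsfeld \cite{DEL} related such fibres to the global nilpotent cone of the Hitchin system by degenerating the surface to the normal cone of the curve. Hausel--Hitchin \cite{HH} computed the multiplicities of the generically regular components of the global nilpotent cone. Recently, Bai--Fang \cite{BF} proved that, in rank $r\geq2$ and coprime degree, the nilpotent cones of the Hitchin system and of K3 and abelian surfaces have no reduced component. They deduced that the Beauville--Mukai system attached to $r$ times a primitive class on a K3 surface has primitive fibres if and only if $r=1$, and they obtained non-primitivity for $r>1$ on abelian surfaces as well.

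These results decide whether the fibre is primitive, and leave open the value of the index. That is the problem solved here.

\subsection{Main results}

Let $n\geq 2$, let $\ell\in H^2(X,\ZZ)$ be the pull-back of the hyperplane class, and let $d$ be the positive generator of the ideal $(\ell,H^2(X,\ZZ))$ defined by the Beauville--Bogomolov form. We prove that
\[
\ind(\pi)=
\begin{cases}
d & \text{if $X$ is of $K3^{[n]}$ type [Theorem \ref{tm K3}],}\\[2pt]
1 & \text{if $X$ is of type OG6 or OG10 [Proposition \ref{pr OG}],}\\[2pt]
\gcd(d,4)\,\prod_{p\mid d}p^{v_p(n+1)} & \text{if $X$ is of generalized Kummer type [Theorem \ref{tm Kummer}].}
\end{cases}
\]
Here $p$ runs over primes and $v_p$ is the $p$-adic valuation. We also sharpen the non-reducedness theorem of \cite{BF} in the cases mentioned above: the multiplicities of the nilpotent cone of rank $r$ have greatest common divisor exactly $r$ [Proposition \ref{pr cone}].

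The first two cases of the formula have short proofs, and most of the article is devoted to the third. There the multiplicities of the nilpotent cone account only for a factor $d$, while the index is a multiple of $d^2$ and is not bounded in terms of $d$. For instance, it equals $8$ when $n=3$ and $d=2$, and it equals $3^a$ when $n+1=3^a$ and $d=3$.

The upper bound comes from explicit families of line bundles [Proposition \ref{pr upper}]. For the lower bound we specialize the abelian surface to a product of elliptic curves and the support of the sheaves to a grid of horizontal and vertical curves, keeping track of the symmetries of the grid. The fibre breaks into pieces permuted by these symmetries. We show that a piece with a short orbit has a highly divisible class, so that every orbit contributes a multiple of $p^{v_p(n+1)}$ for each prime $p\mid d$ [Proposition \ref{pr orbits}]. The remaining factor $\gcd(d,4)$ comes from two congruences between different orbits [Propositions \ref{pr first congruence} and \ref{pr second congruence}].

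We rely on the classification of isotropic classes by Markman \cite{Ma}, Wieneck \cite{Wi}, Mongardi--Rapagnetta \cite{MR} and Mongardi--Onorati \cite{MO}. The monodromy permuting the components of a nodal spectral curve was used, with rational coefficients and for a different purpose, by de Cataldo--Heinloth--Migliorini \cite{dCHM}.

\subsection{Outline of the paper}

Section \ref{sc preliminaries} reduces the problem to Beauville--Mukai systems and describes their fibres over nodal curves. Section \ref{sc multisections} treats nilpotent cones, the $K3^{[n]}$ and O'Grady types, and the upper bound for generalized Kummer type. The degeneration to a grid is studied in Section \ref{sc grids}. In Section \ref{sc two} we deal with the prime $2$ and complete the proof.

\section{Lagrangian fibrations and sheaves of dimension one}
\label{sc preliminaries}

\subsection{Generalities on the index}

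We work over $\mathbb{C}$, and cohomology has integer coefficients unless otherwise stated. We often omit pull-backs from the notation. Since $[F]$ is Poincar\'e dual to $\ell^n$, the index depends only on the deformation class of the pair $(X,\ell)$.

Let $f:W\to T$ be a proper morphism, with $T$ smooth and $W$ of pure dimension $\dim T+r$. Cap product with $[W]$, push-forward in Borel--Moore homology and Poincar\'e duality on $T$ define
\[
f_*:H^j(W)\longrightarrow H^{j-2r}(T).
\]
This map satisfies the projection formula. It commutes with restriction to open subsets of $T$, and to general fibres of a morphism defined on $T$. See \cite[Chapter 19]{Fu}.

\begin{lemma}\label{lm multisection}
Assume that $X$ is projective. Let $\Tt$ be a projective variety of pure dimension $n+r$, with a morphism to $\PP^n$ which is surjective on each component, and with a rational map $\Tt\dashrightarrow X$ over $\PP^n$. If $\Tt_b$ is a general fibre, then $\ind(\pi)$ divides $\int_{\Tt_b}z$ for every $z\in H^{2r}(\Tt)$.
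\end{lemma}

\begin{proof}
Replacing $\Tt$ by the closure of the graph, we have a morphism $f:\Tt\to X$. Then $f_*z\in H^{2n}(X)$ and $\int_X\ell^n f_*z=\int_{\Tt_b}z$.
\end{proof}

\subsection{Beauville--Mukai systems}

Let $S$ be a K3 or abelian surface and $C$ an ample divisor with primitive class and $C^2=2e$. Fix $d\geq1$, and set $L=\Oo_S(dC)$ and $B=|L|$. We write $L$ also for its first Chern class. Call a non-zero integer $\chi$ {\it admissible} if it is prime to $2de$, or if it is prime to $d$ and $S$ has Picard number one.

For such $\chi$, let $M$ be the moduli space of $C$-stable pure sheaves with Euler characteristic $\chi$ and Fitting support in $B$. It is smooth and projective. It carries a universal sheaf $\Ff$ when $\chi$ is prime to $2de=C\cdot L$. The fibre of $M\to B$ over a smooth curve $\Sigma$ is $\Pic^k(\Sigma)$, where
\[
k=\chi+d^2e,\qquad \gcd(k,d)=1 .
\]
If $S$ is a K3 surface, then $M\to B$ is a Lagrangian fibration of $K3^{[n]}$ type with $n-1=d^2e$.

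If $S=A$ is abelian, there is a morphism $\alb:M\to A$ which sends $\Oo_\Sigma(D)$ to the sum in $A$ of the divisor $D$. By Yoshioka \cite{Yo},
\[
K:=\alb^{-1}(0)\longrightarrow B
\]
is a Lagrangian fibration of generalized Kummer type with $n+1=d^2e$. In particular $H^1(K)=0$. The group $\Pic^0(A)$ acts on $M$ by tensor product, and $\alb$ is equivariant for an isogeny $\Pic^0(A)\to A$. Hence the fibres of $\alb$ are all isomorphic over $B$, and $K\times\Pic^0(A)\to M$ is an \'etale cover. The smooth fibres of $K\to B$ over smooth curves are torsors under $\ker(\Pic^0(\Sigma)\to A)$, which is connected of dimension $n$.

We call $M\to B$ in the K3 case, and $K\to B$ in the abelian case, the {\it Beauville--Mukai system} of $(S,C,d,\chi)$.

\begin{theorem}[{\cite[Sections 2 and 3]{Ma}, \cite[Theorems 1.1, 1.2 and Section 6]{Wi}}]\label{tm classification}
Let $\pi:X\to\PP^n$ be of $K3^{[n]}$ type (resp.\ generalized Kummer type), and let $d$ be the divisibility of $\ell$. Then $n-1=d^2e$ (resp.\ $n+1=d^2e$) for an integer $e$. There is an integer $\chi_0$ prime to $d$ such that $(X,\ell)$ is deformation equivalent to the pair given by the Beauville--Mukai system of $(S,C,d,\chi)$, for every K3 (resp.\ abelian) surface $(S,C)$ as above and every admissible $\chi\equiv\chi_0 \pmod d$.
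\end{theorem}

We may therefore choose the surface, and the representative $\chi$, separately in each argument. The class of $\chi_0$ always contains integers prime to $2de$.

Suppose that $\chi$ is prime to $2de$ and that $L$ is base point free, and let $X$ stand for $M$ or $K$ according to the case. The universal curve $\Cc\subset S\times B$ is a $\PP^{n-1}$-bundle over $S$. Let $X^\circ\subset X$ be the open set of line bundles on reduced curves. It is smooth over $B$, by smoothness of the relative Picard scheme and, in the abelian case, by the action of $\Pic^0(A)$. Choose a projective resolution
\begin{equation}\label{eq S}
\Ss\longrightarrow \Cc\times_BX
\end{equation}
which is an isomorphism over $X^\circ$. The sheaf $\Ff$ is a line bundle on $\Cc\times_BX^\circ$. We extend it to a line bundle on $\Ss$ and denote its first Chern class by $\nu\in H^2(\Ss)$.

\subsection{Fibres over nodal curves}

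Consider the abelian case, and fix a class $\alpha\in H^{2n}(K)$. Let $\Sigma\in B$ be a nodal curve. For a multidegree $\kappa$ on $\Sigma$, let $F_\kappa$ be the closure in $K$ of the set of line bundles on $\Sigma$ of multidegree $\kappa$ which belong to $K$. Set
\[
\mu(\kappa):=\int_{F_\kappa}\alpha .
\]
This vanishes for all but finitely many $\kappa$. If $R\subset\Sigma$ is a subcurve, $\kappa_R$ denotes the total degree of $\kappa$ on $R$.

\begin{lemma}\label{lm nodal}
The following hold.
\begin{enumerate}
\item $\int_F\alpha=\sum_\kappa\mu(\kappa)$.
\item Let $\Sigma_t=R_{1,t}+\dots+R_{j,t}$ be a family of nodal curves in $B$ over a smooth connected curve or a disc, each $R_{i,t}$ moving in a flat family. For given integers $k_1,\dots,k_j$, the sum of the $\mu(\kappa)$ with $\kappa_{R_{i,t}}=k_i$ for all $i$ is independent of $t$.
\end{enumerate}
Over a disc, (2) remains true if $(A,C)$ varies with $t$ and $\alpha$ is carried along by parallel transport.
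\end{lemma}

\begin{proof}
A stable sheaf on $\Sigma$ which is not locally free is the direct image of a line bundle on a connected partial normalization. These sheaves form a locus of dimension less than $p_a(\Sigma)=n+2$. The locus is preserved by $\Pic^0(A)$, so it meets $K$ in dimension less than $n$. Every component of the fibre of $K\to B$ over $\Sigma$ has dimension $n$. It therefore meets $K^\circ$ and has multiplicity one. As $K\to B$ is flat, (1) follows.

For (2), pull the fibration back to the base of the family. Its open subset of line bundles is a disjoint union of open pieces indexed by $(k_1,\dots,k_j)$, each smooth over the base. The closure of a piece is flat over the base. By the previous paragraph, its fibre at $t$ is, as a cycle, the sum of the $F_\kappa$ in the statement. The integral of $\alpha$ over these cycles is constant. When $(A,C)$ varies, the same argument applies in the smooth projective family of the varieties $K$.
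\end{proof}

\section{Nilpotent cones and multisections}
\label{sc multisections}

\subsection{Multiplicities of the nilpotent cone}

In this subsection $C$ is a smooth projective curve of genus at least $2$ and $r\geq2$. Let $h:M\to B$ be either the Hitchin fibration of $C$ in rank $r$ and degree prime to $r$, or the morphism $M\to|rC|$ of Section \ref{sc preliminaries} on a K3 or abelian surface, with $d=r$. In the first case we view $B$ as the space of spectral curves in $T^*C$.

In all cases $M$ and the universal curve $\Cc\to B$ are smooth varieties, $h$ is flat and proper, and its general fibre is $\Pic^k(\Sigma)$ with $k$ prime to $r$. The {\it nilpotent cone} is $h^{-1}(rC)$.

\begin{proposition}\label{pr cone}
The greatest common divisor of the multiplicities of the components of $h^{-1}(rC)$ is $r$.
\end{proposition}

\begin{proof}
Take a component of multiplicity $m$. A small transversal slice $T$ through a general point of it is finite of degree $m$ over a ball $U\subset B$ centred at $rC$. There is a universal sheaf $\Ff$ over $T$. Let $f:\Cc\times_BT\to\Cc_U$ be the projection. Since $\Cc_U$ is smooth, we can form the line bundle
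\[
\det(f_*\Ff)\otimes\det(f_*\Oo)^{-1}.
\]
On a general curve of the family it is a tensor product of $m$ line bundles of degree $k$. Its degree on $rC$ is a multiple of $r$. Hence $r\mid km$, and so $r\mid m$.

Conversely, let $D$ be a small disc in an algebraic curve on the surface, meeting $C$ transversely at one point. After shrinking $U$, the pairs $(x,\Sigma)$ with $x\in D\cap\Sigma$ form a finite cover of $U$ of degree $r$. The meromorphic map $(x,\Sigma)\mapsto\Oo_\Sigma(kx)$ gives a cycle in $h^{-1}(U)$ whose intersection number with a general fibre is $r$. By flatness, its intersection number with the cycle $[h^{-1}(rC)]$ is also $r$. Thus $r$ is an integral combination of the multiplicities.
\end{proof}

The line bundles $\Oo_\Sigma(kx)$ also appear in Sacc\`a's construction of a section over a pencil, described in \cite[Section 1.5]{BKV}.

\subsection{The $K3^{[n]}$ and O'Grady types}

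On a K3 surface, the two halves of the previous proof have global versions.

\begin{theorem}\label{tm K3}
A Lagrangian fibration of $K3^{[n]}$ type has index $d$.
\end{theorem}

\begin{proof}
Take $S$ of Picard number one and $\chi$ prime to $2de$. We have $H^2(\Cc)=H^2(S)\oplus\ZZ\ell$. As $C$ is primitive in a unimodular lattice, the degrees of these classes on a curve $\Sigma\in B$ form the ideal $d\ZZ$.

Given $\alpha\in H^{2n}(M)$, the push-forward of $\alpha\nu$ under $\Ss\to\Cc$ lies in $H^2(\Cc)$ and has degree $k\int_F\alpha$ on a general $\Sigma$. Hence $d\mid\ind(\pi)$. Lemma \ref{lm multisection}, applied to the map $\Cc\dashrightarrow M$ given by $(x,\Sigma)\mapsto\Oo_\Sigma(kx)$, shows that $\ind(\pi)\mid d$.
\end{proof}

\begin{proposition}\label{pr OG}
A Lagrangian fibration of type OG6 or OG10 has index $1$.
\end{proposition}

\begin{proof}
For each of the two types, $\ell$ is primitive and all the pairs $(X,\ell)$ are deformation equivalent, by \cite[Section 7]{MR} and \cite[Section 2]{MO}. One such pair is obtained from a surface of Picard number one with $C^2=2$ and the Mukai vector $(0,2C,-4)$. One takes the symplectic resolution of the moduli space in the K3 case, and of the fibre $K$ in the abelian case. Curves $\Sigma\in|2C|$ have genus $5$, so $\Sigma\mapsto\Oo_\Sigma$ is a rational section. Apply Lemma \ref{lm multisection}.
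\end{proof}

\subsection{An upper bound for generalized Kummer type}

From now on $n+1=d^2e$, and we write
\[
N:=\prod_{p\mid d}p^{v_p(n+1)} .
\]
The map $(x,\Sigma)\mapsto\Oo_\Sigma(kx)$ does not land in a fibre of $\alb$. We replace it by a map involving three points.

\begin{proposition}\label{pr upper}
The index of a Lagrangian fibration of generalized Kummer type divides $\gcd(d,4)\,N$.
\end{proposition}

\begin{proof}
Take $A$ of Picard number one and a general point $a\in A$. For general $\Sigma\in B$, consider the curve
\[
\Tt_\Sigma=\bigl\{(\{x,y\},z)\in\Sigma^{(2)}\times\Sigma\ :\ x+y-z=a\bigr\}.
\]
Let $\Tt\subset A^{[2]}\times A\times B$ be the closure of the union of these curves. The line bundles $\Oo_\Sigma(kx+ky-kz)$ define a rational map from $\Tt$ to $\alb^{-1}(ka)\cong K$.

Choose $\gamma\in H^2(A)$ with $\gamma\cdot C=1$. The sum map $\Sigma^{(2)}\to A$ has degree $L^2/2=n+1$, so
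\[
\int_{\Tt_\Sigma}z^*\gamma=(\gamma\cdot L)(n+1)=d(n+1).
\]
Next, the divisor of non-reduced subschemes in $A^{[2]}$ has class $2\delta$ with $\delta$ integral, and it cuts out the diagonal on $\Sigma^{(2)}$. The map $\Sigma\times\Sigma\to A$, $(x,z)\mapsto2x-z$, has degree $4L^2$. Therefore
\[
\int_{\Tt_\Sigma}\delta=2L^2=4(n+1).
\]
By Lemma \ref{lm multisection}, the index divides $\gcd(d,4)(n+1)$.

It remains to exclude the primes not dividing $d$. Write $2de=uw$, where $u$ is prime to $d$ and every prime factor of $w$ divides $d$. Choose $\chi$ in its class modulo $d$ so that $u\mid k$. The line bundle $G_\Sigma=\Oo_A(C)^{k/u}|_\Sigma$ has degree $wk$. The sum in $A$ of its divisor does not depend on $\Sigma\in B$, and we write it as $wa'$. The $w$-th roots of $G_\Sigma$ in $\alb^{-1}(a')\cong K$ form a torsor under the $w$-torsion of $\ker(\Pic^0(\Sigma)\to A)$. They give a multisection of degree $w^{2n}$, so the index divides $w^{2n}$.
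\end{proof}

\section{Degeneration to a grid of elliptic curves}
\label{sc grids}

Proposition \ref{pr upper} settles the case $d=1$. For the rest of the article $d\geq2$ and $\chi$ is prime to $2de$, and we fix $\alpha\in H^{2n}(K)$. In this section we prove that $N$ divides $\int_F\alpha$.

\subsection{Grids and their symmetries}

Let $A=E_1\times E_2$ be a product of elliptic curves. Set $H=E_1\times\{0\}$, $V=\{0\}\times E_2$ and $C=H+eV$. Choose bases $\eta_1,\eta_2$ of $H^1(E_1)$ and $\eta_3,\eta_4$ of $H^1(E_2)$ such that
\begin{equation}\label{eq basis}
V=\eta_1\eta_2,\qquad H=\eta_3\eta_4,\qquad L=dH+deV\qquad\text{in }H^2(A).
\end{equation}
Take distinct points $t_1,\dots,t_d\in E_2$ with sum zero, and distinct points $u_1,\dots,u_{de}\in E_1$ with sum zero. They define a nodal curve in $B$, the {\it grid}
\[
\Sigma(t,u)=\sum_{a=1}^dH_a+\sum_{b=1}^{de}V_b,\qquad H_a=E_1\times\{t_a\},\quad V_b=\{u_b\}\times E_2 .
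\]
We write a multidegree on it as $\kappa=(k_1,\dots,k_d;\,l_1,\dots,l_{de})$, and put
\[
s=\sum_ak_a,\qquad s'=\sum_bl_b,\qquad\text{so that } s+s'=k .
\]
The pairs $(t,u)$ form an irreducible variety. By Lemma \ref{lm nodal}, $\mu(\kappa)$ does not depend on $(t,u)$. Relabelling the components, we find that $\mu$ is invariant under the group $\Sg_d\times\Sg_{de}$ of permutations of the $k_a$ and of the $l_b$.

Let $r_H(\kappa)$ be the greatest common divisor of the numbers of times that the different values occur in $(k_1,\dots,k_d)$. Define $r_V(\kappa)$ in the same way from $(l_1,\dots,l_{de})$.

\begin{lemma}\label{lm component}
Let $j=k_1-k_2$. Then $r_V(\kappa)$ divides $j^{2(de-1)}\mu(\kappa)$. Similarly, $r_H(\kappa)$ divides $(l_1-l_2)^{2(d-1)}\mu(\kappa)$.
\end{lemma}

\begin{proof}
We prove the first claim; the second follows by exchanging the two factors. For a line bundle of multidegree $\kappa$ on $\Sigma(t,u)$, let $x_a\in E_1$ and $y_b\in E_2$ be the sums of the divisors of its restrictions to $H_a\cong E_1$ and $V_b\cong E_2$. The condition $\alb=0$ reads
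\begin{equation}\label{eq G}
\sum_ax_a+\sum_bl_bu_b=0,\qquad \sum_by_b+\sum_ak_at_a=0 .
\end{equation}
Let $G$ be the abelian variety of all $(t,u,x,y)$ satisfying \eqref{eq G} and $\sum t_a=0$, $\sum u_b=0$. Here the $t_a$, and the $u_b$, are allowed to coincide. The fibres of $(t,u,x,y)\mapsto(t,u)$ are the translates of $P_1\times P_2$, where $P_1\subset E_1^d$ and $P_2\subset E_2^{de}$ are the kernels of the sum maps.

Let $W\subset G\times K$ be the closure of the set of line bundles of multidegree $\kappa$ on grids, each taken with its coordinates $(t,u,x,y)$. Let $\beta\in H^*(G)$ be the push-forward of $\alpha$ under $W\to G$. Restricting over a general $(t,u)$ gives
\[
\mu(\kappa)=\int_{P_1\times P_2}\beta .
\]
The stabilizer $\Sg_l\subset\Sg_{de}$ of $(l_1,\dots,l_{de})$ acts on $G$ by permuting the pairs $(u_b,y_b)$. With the trivial action on $K$, it preserves $W$. Hence $\beta$ is $\Sg_l$-invariant.

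Write $\sigma(y)=\sum_by_b$ and consider the morphism
\[
f:P_1\times E_2^{de}\longrightarrow G,\qquad (x,y)\longmapsto\bigl((-\sigma(y),\sigma(y),0,\dots,0),\,0,\,x,\,jy\bigr).
\]
Its image satisfies \eqref{eq G} by the definition of $j$, and $f$ is $\Sg_l$-equivariant. It maps $\sigma^{-1}(0)=P_1\times P_2$ to $P_1\times P_2\subset G$ with degree $j^{2(de-1)}$. Therefore
\[
j^{2(de-1)}\mu(\kappa)=\int f^*\beta\cdot\sigma^*(\eta_3\eta_4)=\sum_{b=1}^{de}\int f^*\beta\cdot y_b^*\eta_3\cdot\sigma^*\eta_4 .
\]
Each summand is an integer which depends only on the $\Sg_l$-orbit of $b$. The cardinalities of these orbits are multiples of $r_V(\kappa)$.
\end{proof}

\subsection{The contribution of an orbit}

For an orbit $o$ of $\Sg_d\times\Sg_{de}$ on multidegrees, set $\mu_o=\sum_{\kappa\in o}\mu(\kappa)$.

\begin{proposition}\label{pr orbits}
Every $\mu_o$ is divisible by $N$. In particular $N$ divides $\int_F\alpha$.
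\end{proposition}

\begin{proof}
Let $\kappa\in o$, so that $\mu_o=|o|\,\mu(\kappa)$. A multinomial coefficient $m!/\prod m_i!$ remains an integer after multiplication by $m_i/m$. It is therefore divisible by $m/\gcd(m_i)$. As $|o|$ is a product of two multinomial coefficients,
\[
\frac{d}{r_H(\kappa)}\cdot\frac{de}{r_V(\kappa)}\quad\text{divides}\quad|o| .
\]
Let $p$ be a prime dividing $d$. Since $p\nmid k$, one of $s,s'$ is prime to $p$.

Suppose that $p\nmid s$. Then $p\nmid r_H(\kappa)$, because $r_H(\kappa)$ divides $s$. Moreover the $k_a$ are not all congruent modulo $p$, since otherwise $s\equiv dk_1\equiv0$. We may thus assume that $p\nmid k_1-k_2$. Lemma \ref{lm component} gives $v_p(\mu(\kappa))\geq v_p(r_V(\kappa))$, and hence $v_p(\mu_o)\geq v_p(d^2e)$.

If $p\nmid s'$, the same argument applies with the factors exchanged, as $p\mid de$. The last assertion follows from Lemma \ref{lm nodal}.
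\end{proof}

\section{The prime two and the index for generalized Kummer type}
\label{sc two}

Propositions \ref{pr upper} and \ref{pr orbits} determine the index when $d$ is odd. Until Section \ref{sc conclusion} we assume that $d$ is even.

\subsection{Quadratic sums over multidegrees}

Given two homologous subcurves $R,R'$ of a nodal curve in $B$, with no common component, define
\[
Q(R,R'):=\frac12\sum_\kappa(\kappa_R-\kappa_{R'})^2\mu(\kappa).
\]
On a grid, put
\[
c_H:=\frac{Q(H_1,H_2)}{de},\qquad c_V:=\frac{Q(V_1,V_2)}{d}.
\]
All the congruences below involving $c_H$ and $c_V$ take place in the localization $\ZZ_{(2)}$.

\begin{lemma}\label{lm reduction}
The numbers $c_H$ and $c_V$ lie in $\ZZ_{(2)}$, and
\[
\frac1{d^2e}\int_F\alpha\equiv c_H+c_V\pmod{\gcd(d,4)} .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{pr orbits}, $\lambda_o:=\mu_o/d^2e$ lies in $\ZZ_{(2)}$. The average of $\frac12(k_1-k_2)^2$ over an orbit is $(d\sum k_a^2-s^2)/d(d-1)$, and there is a similar formula for the $l_b$. Thus
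\[
c_H=\sum_o\lambda_o\frac{d\sum k_a^2-s^2}{d-1}\equiv\sum_o\lambda_os^2,\qquad
c_V=\sum_o\lambda_o\frac{de\sum l_b^2-s'^2}{de-1}\equiv\sum_o\lambda_os'^2\pmod d .
\]
Exactly one of $s,s'$ is odd, so $s^2+s'^2\equiv1\pmod4$. Finally, $\int_F\alpha=d^2e\sum_o\lambda_o$.
\end{proof}

\subsection{Pairs of points on the universal curve}

We now express $Q$ in terms of a cohomology class on the surface. In the next lemma $A$ need not be a product. We assume that one of the following holds:
\begin{enumerate}
\item[(a)] $L$ is very ample;
\item[(b)] $A$ is the Jacobian of a smooth curve of genus $2$, and $L=\Oo_A(2\Theta)$ for a symmetric theta divisor $\Theta$.
\end{enumerate}
In case (b), $|L|$ embeds $A/\pm1$ \cite[Section 4.8]{BL}. In that case we only consider nodal curves $R+R'$ where $R$ is a translate of $\Theta$ disjoint from $A[2]$ and $R'=-R$.

\begin{lemma}\label{lm Gamma}
There exist $\Gamma\in H^2(A)$, $c\in\ZZ$ and an integral bilinear form $\psi$ on $H^3(A)$ such that $Q(R,R')=\Gamma\cdot R$ for all $R,R'$ as above, and
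\begin{equation}\label{eq Gamma}
\int_A\Gamma\eta\eta'=c\int_AL\eta\eta'+\psi(L\eta,L\eta')\qquad\text{for all }\eta,\eta'\in H^1(A).
\end{equation}
\end{lemma}

\begin{proof}
We treat (a) first. Denote the coordinates on $A\times A$ by $(x,y)$, and use them as subscripts for pull-backs from the two factors. Let $\widetilde A$ be the blow-up of the diagonal. Each point of $\widetilde A$ defines a subscheme of length $2$ of $A$. The curves in $B$ containing this subscheme form a $\PP^{n-2}$-bundle $Y\to\widetilde A$, and $Y\to\Cc\times_B\Cc$ is birational. Let $\Delta\subset Y$ be the preimage of the exceptional divisor.

Recall $\Ss$ and $\nu$ from \eqref{eq S}. Let $\Yy\subset Y\times\Ss\times\Ss$ be the closure of $Y\times_BK^\circ$, and let $\nu_1,\nu_2$ be the two pull-backs of $\nu$. Define
\[
\Lambda:=(\Yy\to Y)_*(\alpha\,\nu_1\nu_2)\in H^4(Y).
\]
By the projective bundle and blow-up formulas, there is a unique expression
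\begin{equation}\label{eq Lambda}
\Lambda=w+\ell w'+\ell^2w''+\Delta\cdot(\Gamma_y+c\,\ell),
\end{equation}
with $w\in H^4(A\times A)$, $w'\in H^2(A\times A)$, $\Gamma\in H^2(A)$ and $w'',c\in\ZZ$. The class $\Lambda$ is invariant under the exchange of $x$ and $y$, and hence so is $w$.

\smallskip\noindent{\it Step 1: evaluation on a nodal curve.}
Let $R_i,R_j$ be irreducible components of a nodal curve $\Sigma\in B$. Let $f:Z\to Y$ resolve the rational map $R_i\times R_j\dashrightarrow Y$, $(x,y)\mapsto(x,y,\Sigma)$, with $Z$ a smooth projective surface. Then $\int_Zf^*\Lambda$ is the integral of $\alpha\nu_1\nu_2$ over the refined pull-back $f^![\Yy]$, which is a cycle class of dimension $n+2$ on $Z\times_Y\Yy$ \cite[Chapters 6 and 19]{Fu}.

The part of $\Yy$ over $K^\circ$ is smooth over $Y$. So $f^![\Yy]$ is the sum of the closures of the varieties $Z\times(F_\kappa\cap K^\circ)$ and of a cycle lying over the non-locally free sheaves on $\Sigma$. These sheaves form a subset of $K$ of dimension less than $n$, on which $\alpha$ vanishes. It follows that
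\[
\int_Zf^*\Lambda=\sum_\kappa\kappa_{R_i}\kappa_{R_j}\,\mu(\kappa).
\]
On the other hand $f^*\ell=0$. The divisor $f^*\Delta$ consists of curves contracted in $A\times A$ and, when $i=j$, of the diagonal with multiplicity one. By \eqref{eq Lambda},
\begin{equation}\label{eq moments}
\sum_\kappa\kappa_{R_i}\kappa_{R_j}\,\mu(\kappa)=\int_{R_i\times R_j}w+\delta_{ij}\,\Gamma\cdot R_i .
\end{equation}
Expand $(\kappa_R-\kappa_{R'})^2$ and apply \eqref{eq moments}. The terms involving $w$ cancel because $[R]=[R']$. We are left with $Q(R,R')=\Gamma\cdot R$.

\smallskip\noindent{\it Step 2: the vanishing of $H^1(K)$.}
Let $q:Y\to\Cc$ send $(x,y,\Sigma)$ to $(y,\Sigma)$, and let $\eta\in H^1(A)$. We claim that $q_*(\eta_x\Lambda)=0$.

Let $\theta\in H^1(\Ss)$ be the push-forward of $\eta_x\nu_1$ under the second projection $\Yy\to\Ss$. By Grothendieck--Riemann--Roch, over the locus of smooth curves $\theta$ is the pull-back of $\int_A\eta\,\mathrm{ch}_2(\Ff)\in H^1(K,\QQ)=0$. The group $H^1(\Ss)$ is torsion free and injects into the cohomology of any dense Zariski open subset, so $\theta=0$. Now $q_*(\eta_x\Lambda)$ is the push-forward of $\theta\alpha\nu$ under $\Ss\to\Cc$, and the claim follows.

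The divisor $\Cc\times_B\Cc\subset A\times\Cc$ has class $L_x+\ell$, and $q$ maps $\Delta$ birationally onto $\Cc$. Writing $\int_x$ for integration over the first factor $A$, the claim becomes
\[
\eta\,(\Gamma+c\,\ell)+\int_x(L_x+\ell)\,\eta_x\,(w+\ell w'+\ell^2w'')=0
\]
in $H^3(\Cc)=H^3(A)\oplus\ell H^1(A)$. Its two components are
\begin{equation}\label{eq two}
\eta\,\Gamma=-\int_x(L\eta)_x\,w,\qquad\int_x\eta_x\,w=-c\,\eta-\int_x(L\eta)_x\,w' .
\end{equation}
We use in turn the first equation, the symmetry of $w$, and the second equation applied to $\eta'$:
\[
\int_A\Gamma\eta\eta'=-\int_{A\times A}(L\eta)_x\,w\,\eta'_y=\int_{A\times A}\eta'_x\,w\,(L\eta)_y
=c\int_AL\eta\eta'-\int_{A\times A}(L\eta')_x\,w'\,(L\eta)_y .
\]
This is \eqref{eq Gamma}.

\smallskip\noindent{\it Step 3: case} (b).
Remove from $A\times A$ the sixteen points $(x,x)$ with $x\in A[2]$. Let $\widetilde A$ be the blow-up of the complement along the diagonal and the antidiagonal, which are now disjoint. Since $|L|$ embeds $A/\pm1$, we obtain as before a $\PP^1$-bundle $Y\to\widetilde A$, with two exceptional divisors $\Delta$ and $\Delta^-$.

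Removing finitely many points changes neither $H^{\leq4}(A\times A)$ nor $H^{\leq2}(A)$. So \eqref{eq Lambda} holds without the term $\ell^2w''$ and with an additional term $\Delta^-\cdot(\Gamma^-_y+c^-\ell)$. The surfaces in Step 1 avoid the removed points. Formula \eqref{eq moments} acquires the summand $\Gamma^-\cdot R_j$ when $R_j=-R_i$, and hence $Q(R,R')=(\Gamma-\Gamma^-)\cdot R$.

We carry out Step 2 over the open set $y\notin A[2]$, where the maps involved are proper. Nothing is lost, since $H^{\leq3}(A)$ injects into $H^{\leq3}(A\setminus A[2])$. As $\eta_x=-\eta_y$ on $\Delta^-$, the equations \eqref{eq two} hold for $\Gamma-\Gamma^-$ and $c-c^-$. This pair satisfies the statement.
\end{proof}

\begin{proposition}\label{pr first congruence}
For every even $d$ one has $c_H\equiv c_V\pmod d$.
\end{proposition}

\begin{proof}
On any $(A,C)$ we can choose a basis of $H^1(A)$ and classes $H,V$ satisfying \eqref{eq basis}, with $C=H+eV$ and $H\cdot V=1$. Then $L\eta_1,L\eta_2$ are divisible by $d$, and $L\eta_3,L\eta_4$ by $de$. When Lemma \ref{lm Gamma} applies, \eqref{eq Gamma} gives
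\begin{equation}\label{eq HV}
\Gamma\cdot V\equiv cd\pmod{d^2},\qquad\Gamma\cdot H\equiv cde\pmod{d^2e^2}.
\end{equation}
If $d\geq4$, then $L$ is very ample on $E_1\times E_2$, and we get $c_H\equiv c\equiv c_V\pmod d$.

Let $d=2$. Split the grid into
\[
R=H_1+V_1+\dots+V_e,\qquad R'=H_2+V_{e+1}+\dots+V_{2e}.
\]
Then $\kappa_R-\kappa_{R'}=(k_1-k_2)+\sum_{b\leq e}(l_b-l_{e+b})$. The cross terms in its square contribute nothing to $Q$, because a transposition changes their sign. Thus
\[
Q(R,R')=Q(H_1,H_2)+e\,Q(V_1,V_2)=2e\,(c_H+c_V).
\]
Deform $A$ and the symmetric line bundle $\Oo_A(C)$ over a disc, so that the very general member has Picard number one. We have $\Oo(R)=\Oo(C)\otimes\xi$ and $\Oo(R')=\Oo(C)\otimes\xi^{-1}$ for some $\xi\in\Pic^0(A)$, which we extend over the disc. Ample line bundles on abelian surfaces have no higher cohomology, so $R$ and $R'$ extend too. After shrinking the disc, $R+R'$ stays nodal. By Lemma \ref{lm nodal}, $Q(R,R')$ is constant in this family.

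Take a member of Picard number one. If $e\geq2$, then $|C|$ has no fixed component and $2C$ is very ample by Ohbuchi's theorem \cite[Sections 4.5 and 10.1]{BL}, so (a) holds. If $e=1$ we are in case (b). Indeed $R'=-R$, and $R$ avoids the points of order two because it does so on the grid. In both cases \eqref{eq HV} shows that $Q(R,R')=\Gamma\cdot H+e\,\Gamma\cdot V$ is divisible by $4e$. Hence $c_H+c_V$ is even.
\end{proof}

\subsection{Smoothing all but two components of the grid}

We return to $A=E_1\times E_2$ and assume that $4\mid d$. Denote by $\mu(l_1,l_2)$ the sum of the $\mu(\kappa)$ over the multidegrees on a grid with given degrees $l_1,l_2$ on $V_1,V_2$.

\begin{lemma}\label{lm parity}
If $j=l_1-l_2$ is odd, then $2d$ divides $j^2\mu(l_1,l_2)$.
\end{lemma}

\begin{proof}
Set $L'=\Oo_A(dH+(de-2)V)$ and $B'=|L'|$, with universal curve $\Cc'$. The line bundle $L'$ is ample and base point free, and its class is divisible by $2$. The integer $k'=k-l_1-l_2$ is even.

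Consider the nodal curves of the form
\[
(\{u\}\times E_2)+(\{-u\}\times E_2)+\Sigma'\in B,\qquad u\in E_1,\quad\Sigma'\in B'\text{ smooth},
\]
together with a line bundle in $K^\circ$ of multidegree $(l_1,l_2,k')$. These data form a smooth variety of dimension $\dim B'+n+1$. Let $W$ be a smooth projective compactification to which the maps to $E_1$, $B'$ and $K$ extend. Choose a projective resolution $\Ss'$ of $\Cc'\times_{B'}W$ which is an isomorphism over the smooth members of $B'$. Extend the restriction of the universal line bundle to $\Ss'$, and call $\nu'$ its first Chern class.

Fix a general $\Sigma'$, and let $W_0$ be the fibre of $W$ over it. Integration over $W_0$ defines
\[
\Phi:=\int_{W_0}\alpha\,\nu'_1\nu'_2\in H^2(\Sigma'\times\Sigma').
\]
With coordinates $(x,y)$ on $\Sigma'\times\Sigma'$, set $\theta:=\int_y(\eta_2)_y\,\Phi\in H^1(\Sigma')$. We compute $\int_{\Sigma'}\eta_1\theta$ in two ways.

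Let $a:W_0\to A$ send a point to the sum of the divisor of the corresponding line bundle on $\Sigma'$. The mixed K\"unneth component of $\nu'$ is pulled back from that of a Poincar\'e bundle, so $\int_{\Sigma'}\eta\,\nu'=\pm a^*\eta$ for $\eta\in H^1(A)$. The condition $\alb=0$ says that the $E_1$-component of $a$ is $-ju$. Therefore
\begin{equation}\label{eq first way}
\pm\int_{\Sigma'}\eta_1\theta=\int_{W_0}\alpha\cdot a^*(\eta_1\eta_2)=j^2\int_{W_0}\alpha\cdot u^*[\pt]=j^2\mu(l_1,l_2).
\end{equation}
The last equality is Lemma \ref{lm nodal}, applied to a degeneration of $\Sigma'$ to the rest of a grid with $u_2=-u_1$.

For the second computation, let $J$ be the trivial group if $de>4$, and the group generated by the involution $(-1,1)$ of $E_1\times E_2$ if $de=4$. Then $|L'|$ embeds $A/J$. Let $A^\circ$ be the open set where $J$ acts freely. Blow up $A^\circ\times A$ along the disjoint graphs of the elements $g\in J$. As in Lemma \ref{lm Gamma}, the curves of $B'$ through the two points form a projective bundle $Y'$ over this blow-up, with exceptional divisors $\Delta_g$. The fibre of $Y'\to B'$ over $\Sigma'$ is $\Sigma^\circ\times\Sigma'$, where $\Sigma^\circ=\Sigma'\cap A^\circ$, and $\Delta_g$ cuts out on it the graph of $g$.

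Take the part of $Y'\times_{B'}W$ over the smooth curves, and its closure in $Y'\times\Ss'\times\Ss'$. Pushing $\alpha\nu'_1\nu'_2$ forward from this closure, we obtain a class in $H^2(Y')$ which restricts to $\Phi$ on $\Sigma^\circ\times\Sigma'$. Consequently
\[
\Phi|_{\Sigma^\circ\times\Sigma'}=z+\sum_{g\in J}m_g\Delta_g,\qquad z\in H^2(A^\circ\times A),\quad m_g\in\ZZ .
\]
Integrate this equality over $y$. The left-hand side gives a multiple of $k'$, and $z$ gives the intersection of an integral class with $L'$. Both are even, so $\sum m_g$ is even.

Now multiply by $(\eta_2)_y$ before integrating. Since $L'\eta_2=dH\eta_2$ and $g^*\eta_2=\pm\eta_2$, we find
\[
\theta|_{\Sigma^\circ}=m\,\eta_2+d\,\zeta,\qquad m\text{ even},\quad\zeta\in H^1(A^\circ).
\]
In particular $\zeta|_{\Sigma^\circ}$ has no residues at the punctures. The general curve $\Sigma'$ meets every component of $A\setminus A^\circ$ transversely. So $\zeta$ has no residues along these components, and it extends to a class in $H^1(A)$. The equality $\theta=m\eta_2+d\zeta$ then holds on $\Sigma'$, and
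\[
\int_{\Sigma'}\eta_1\theta=d\int_AH\eta_1\,(m\eta_2+d\zeta)\in2d\,\ZZ .
\]
Comparing with \eqref{eq first way} proves the lemma.
\end{proof}

\begin{proposition}\label{pr second congruence}
If $4\mid d$, then $c_V$ is even.
\end{proposition}

\begin{proof}
By symmetry,
\[
d\,c_V=\sum_{l_1>l_2}(l_1-l_2)^2\mu(l_1,l_2).
\]
The terms with $l_1-l_2$ odd are divisible by $2d$, by Lemma \ref{lm parity}. Averaging over orbits, the sum of the other terms equals
\[
\sum_o\frac{\mu_o}{de(de-1)}\sum_{\substack{b<b'\\ l_b-l_{b'}\text{ even}}}(l_b-l_{b'})^2 .
\]
This lies in $4d\,\ZZ_{(2)}$ by Proposition \ref{pr orbits}.
\end{proof}

\subsection{The value of the index}
\label{sc conclusion}

We can now compare the lower bound with the upper bound of Section \ref{sc multisections}.

\begin{theorem}\label{tm Kummer}
Let $\pi:X\to\PP^n$ be a Lagrangian fibration of generalized Kummer type, and let $d$ be the divisibility of $\ell$. Then
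\[
\ind(\pi)=\gcd(d,4)\prod_{p\mid d}p^{v_p(n+1)} .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{pr upper} the index divides $\gcd(d,4)N$, so we may assume $d\geq2$. By Theorem \ref{tm classification} we may take for $X$ the variety $K$ of Section \ref{sc grids}. Let $\alpha\in H^{2n}(K)$. Proposition \ref{pr orbits} shows that $N$ divides $\int_F\alpha$, which finishes the proof for odd $d$.

For even $d$, Lemma \ref{lm reduction} and Proposition \ref{pr first congruence} give
\[
\frac1{d^2e}\int_F\alpha\equiv2c_V\pmod{\gcd(d,4)}
\]
in $\ZZ_{(2)}$. The right-hand side is zero modulo $\gcd(d,4)$. This is clear if $d\equiv2\pmod4$, and it follows from Proposition \ref{pr second congruence} if $4\mid d$. Hence $\gcd(d,4)N$ divides $\int_F\alpha$.
\end{proof}

\begin{corollary}
A Lagrangian fibration of $K3^{[n]}$ or generalized Kummer type has index $1$ if and only if $d=1$. The degree of every multisection is a multiple of $d$ in the first case, and of $\gcd(d,4)N$ in the second.
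\end{corollary}

\begin{remark}
Suppose that $d\geq2$ and that $C$ is smooth. Since $K\times\Pic^0(A)\to M$ is an \'etale cover over $B$, Proposition \ref{pr cone} shows that the multiplicities of the fibre of $K\to B$ over $dC$ have greatest common divisor $d$. Dividing this fibre by $d$ gives a cycle with coprime coefficients. By Theorem \ref{tm Kummer}, its class in the homology of $K$ modulo torsion is still divisible by $\gcd(d,4)N/d\geq d$.
\end{remark}

\end{document}
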